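# THE ENERGY LOSSES OF RELATIVISTIC HIGHLY CHARGED IONS: BINDING CORRECTIONS TO ALL ORDERS IN THE ION CHARGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stopping of a bare ion of charge $Z$ and velocity $v\gg1$ (atomic units) is considered at fixed $Z/v$ and $v/c$. The Lindhard–Sørensen formula is the leading term of the expansion in $1/v$. We derive the next term, of relative order $v^{-2}$, to all orders in $Z/v$ and without an adjustable cutoff. For an arbitrary light atom its close-collision part is explicit, and the rest is reduced to nonrelativistic atomic matrix elements. For a harmonically bound electron the whole term is found in closed form. The magnetic force changes the coefficient of the distant-collision Barkas logarithm from $3\pi/2$ to $3\pi/2-\pi v^2/c^2$.

## 1. Introduction

First-order perturbation theory describes the stopping of an ion only while $\eta=Z/v$ is small, which for the heaviest ions it never is. Matveev and Tolmanov (1995) treated the region $Z\sim v\gg1$ by joining three ranges of impact parameters. Their formula contains a fitted function and has no Born limit. Lindhard and Sørensen (1996) removed both defects by extending the theory of Bloch (1933) to a free Dirac electron. Their formula is the present standard, but beyond the Born term it ignores the binding of the electrons.

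In applications binding is restored by adding two corrections (Salvat 2022, Salvat and Andreo 2023). The shell correction is taken in the Born approximation (Fano 1963, Salvat et al 2022). The Barkas correction is taken in order $Z^3$ for a classical oscillator, with an empirical smallest impact parameter (Ashley et al 1972, Jackson and McCarthy 1972). Lindhard (1976) estimated the missing close collisions from a shift of the electron's energy (see also Arista et al 2004).

Nonperturbative treatments use an effective potential or interaction radius (Sigmund and Schinner 2000, Makarov et al 2015), or the eikonal approximation (Matveev et al 2010). The nonrelativistic oscillator has been studied numerically (Mikkelsen and Sigmund 1989, Mikkelsen and Flyvbjerg 1992, Basko 2005).

At $Z\sim v$ the Barkas term $Z/v^3$, the shell term $1/v^2$ and their products with any power of $\eta$ are all of one order. The additive scheme therefore does not give the first correction to the Lindhard–Sørensen formula. In the present paper we derive this correction by matched asymptotic expansions. The results are formulas (15), (26) and (29).

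## 2. Collisions with an isolated atom

Let the atom have $N$ electrons, a Hamiltonian $H=\sum\mathbf p^2/2+U$ and a spherically symmetric, unpolarized ground state $|0\rangle$. Sums without an index run over the electrons. We write the effective stopping as

$$\kappa=\sum_n(\epsilon_n-\epsilon_0)\sigma_n=4\pi\eta^2NL .\tag{1}$$

The ion moves parallel to the $z$ axis with impact parameter $\mathbf b$. With $\beta=v/c$ and $\gamma=(1-\beta^2)^{-1/2}$, its electric force on an electron at $\mathbf r=(\mathbf s,z)$ is

$$\mathbf F=\frac{Z\gamma\,(\mathbf b-\mathbf s,\;vt-z)}{[\rho^2+\gamma^2(vt-z)^2]^{3/2}},\qquad \rho=|\mathbf b-\mathbf s| ,\tag{2}$$

and its magnetic force is $\dot{\mathbf r}\times(\boldsymbol\beta\times\mathbf F)/c$.

We expand in $1/v$ at fixed $\eta$ and $\beta$, with $|Z|<c$, and keep terms up to $v^{-2}$ together with their logarithms. The Born value $L_{\rm Born}$, including its shell correction, is regarded as known. We need only the terms of $\kappa$ of third and higher order in $Z$, which we call nonlinear.

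The energy loss is the work of the force (2). Choose $1\ll b_0\ll v$ and $b_0/v\ll\tau\ll1$, and divide the work among three ranges:

$$A)\ b<b_0,\ |t-z/v|<\tau;\qquad B)\ b<b_0,\ |t-z/v|>\tau;\qquad C)\ b>b_0 .$$

The sum is independent of $b_0$ and $\tau$. Terms proportional to nonzero powers of these parameters therefore cancel, and may be dropped in each range. Pf denotes an integral with such terms dropped. We shall use

$${\rm Pf}\!\int_0^\infty\!\frac{\cos x}{x^2}dx=-\frac\pi2,\qquad {\rm Pf}\!\int_0^\infty\!\frac{\sin x}{x^3}dx=-\frac\pi4,\qquad {\rm Pf}\!\int_0^\infty\!\frac{\sin^2x}{x^4}dx=-\frac\pi3 .\tag{3}$$

**The approach of the ion.** In range B the force is weak:

$$F_z=\frac{\eta\,{\rm sgn}\,t}{\gamma^2}\left(\frac1{vt^2}+\frac{2z}{v^2t^3}\right),\qquad \mathbf F_\perp=\frac{\eta\,(\mathbf b-\mathbf s)}{\gamma^2v^2|t|^3}.\tag{4}$$

To order $v^{-2}$ its work at $t<0$ is of second order in $Z$. However, it alters the state in which the electrons meet the ion.

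Let $f_n$ be the dipole oscillator strengths, normalized to unity, and let $\omega_n=\epsilon_n-\epsilon_0$. A unit impulse produces the mean displacement $\sum_nf_n\sin(\omega_nt)/\omega_n$, against $t$ for a free electron. The free response is already contained in Coulomb scattering, so we need only the difference. Define

$$\Omega=\sum_nf_n\omega_n=\frac2{3N}\Big\langle\Big(\sum\mathbf p\Big)^2\Big\rangle,\qquad \varepsilon=\frac{Z\Omega}{\gamma^2v^3}.\tag{5}$$

By (3) and (4), the electrons arrive with an extra longitudinal velocity $w$ and an extra transverse displacement $\delta\mathbf s$:

$$w=\frac{\eta}{\gamma^2v}\sum_nf_n\int_0^\infty\frac{1-\cos\omega_nt}{t^2}\,dt=\frac\pi2\,\varepsilon v,\qquad \delta\mathbf s=-\frac\pi4\,\varepsilon\,\mathbf b .\tag{6}$$

For a nonrelativistic oscillator, $w$ is equivalent to the energy shift of Lindhard (1976).

**Range A.** The passage of the ion lasts a time $\rho/v$, so $U$ enters only through its derivatives at the position of the electron. By dimensions the work is, up to logarithms, a sum of terms

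$$v^2\left(\frac{\eta}{v\rho}\right)^{n}\left(\frac pv\right)^{l}\left(\frac1{v\rho}\right)^{m}\ \prod_{i=1}^{k}\frac{\rho^{j_i}\nabla^{j_i}U}{v^2},\qquad n\ge1,\quad j_i\ge1 .$$

Here $p$ is the momentum at the passage and $m$ counts powers of $\hbar$. Consider the terms with $k\ge1$.

- For $n\ge3$ their integral over $\rho\gtrsim1/v$ is of order $v^{-3}$, up to logarithms.
- At $\rho\lesssim1/v$ the series in $n$ and $m$ cannot be truncated. There the work is of order $v^2$, the area is of order $v^{-2}$, and the binding force changes the work by a fraction $v^{-3}$.
- The terms with $n=1$ and $n=2$ are of order $v^{-1}$ and $v^{-2}$. They become nonlinear only when the incoming state is taken in second and first order of (4), respectively. This again gives $v^{-3}$.

Near a Coulomb singularity of $U$ this expansion fails, but an electron is within $1/v$ of one only with probability of order $v^{-3}$. Thus, for the nonlinear terms, the electrons in range A are free.

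For free electrons we use the result of Lindhard and Sørensen (1996). Let $u$ be the velocity relative to the ion and $\gamma_u$ its Lorentz factor. The transport cross section from impact parameters below $\rho_0\gg1/u$ is $4\pi Z^2L_f/(\gamma_u^2u^4)$, where

$$L_f=\ln(\gamma_uu\rho_0)+C_0-\frac{u^2}{2c^2}+\Delta(u)\tag{7}$$

and $C_0=0.5772$ is Euler's constant. At $u=v$,

$$\begin{aligned}\Delta=\frac{\beta^2}2+\sum_{k=1}^\infty\Big[&\frac{k(k-1)}{\eta^2(2k-1)}\sin^2(\delta_k-\delta_{k-1})+\frac{k(k+1)}{\eta^2(2k+1)}\sin^2(\delta_{-k}-\delta_{-k-1})\\&+\frac{k}{(4k^2-1)(\gamma^2k^2+\eta^2)}-\frac1k\Big],\end{aligned}\tag{8}$$

where $\delta_k$ are the Dirac–Coulomb phase shifts. The terms of (8) fall as $\pi\beta^2\eta/(2k^2)$. As $\beta\to0$, $\Delta$ tends to Bloch's value $-\Psi(\eta)$, with

$$\Psi(\eta)={\rm Re}\,\psi(1+i\eta)+C_0 ,$$

where $\psi$ is the digamma function.

Integrating over $\mathbf b$ is equivalent to letting a uniform gas of atoms flow past the ion. The linear density response of such a gas is proportional to ${\rm div}\,\mathbf F$, which vanishes ahead of the ion. The incident density is therefore unchanged. The first-order change of the momentum distribution is odd in $p_z$, so to our accuracy only its mean $w$ matters.

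In the ion's frame, a stream of proper density $n_0$ exerts the force $4\pi Z^2n_0L_f/u^2$ along its own direction. The $z$ component of this force is the same in the laboratory. Hence

$$L_A=\left\langle\frac{v^2}{u^2}\,\frac{\cos\vartheta}{\gamma_p}\,L_f(u,\rho_0)\right\rangle,\qquad \rho_0=b_0\left(1+\frac{\pi\varepsilon}4\right),\tag{9}$$

where $\vartheta$ is the angle between the stream and the axis, and $\gamma_p$ is the electron's Lorentz factor in the laboratory. Averages of this kind are those of kinetic stopping theory (Sigmund 1982, Tofterup 1983).

Put $c=1$ for a moment. Then $\gamma_u=\gamma(\gamma_p-\beta p_z)$ and $\cos\vartheta=\gamma(\beta\gamma_p-p_z)/(\gamma_u^2-1)^{1/2}$. Let $\Phi(\gamma)=\gamma^2\Delta/(\gamma^2-1)^{3/2}$. For the unperturbed distribution, the part of (9) containing $\Delta$ is

$$\gamma\beta^3\left\langle\Big(1-\frac{p_z}{\beta\gamma_p}\Big)\Phi(\gamma_u)\right\rangle=\Delta+\frac{\gamma\beta^3\langle p^2\rangle}{6}\left[(\gamma^2-1)\Phi''+5\gamma\Phi'\right],$$

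where $\langle p^2\rangle$ is the mean per electron. Let $D=v\,\partial/\partial v$ at fixed $Z$ and $c$, so that $d/d\gamma=D/(\gamma^3\beta^2)$. In atomic units the second term becomes

$$L_{\rm kin}=\frac{\langle p^2\rangle}{6\gamma^4v^2}\left[D^2-3D-(\gamma^2-1)(3\gamma^2+2)\right]\Delta .\tag{10}$$

The drift (6) changes $\ln u$ by $-w/(\gamma^2v)=-\pi\varepsilon/(2\gamma^2)$. Since $DL_f=\gamma^2-\beta^2+D\Delta$, the drift and the change of $\rho_0$ together add

$$L_{\rm dr}=\frac{\pi\varepsilon}{\gamma^2}\left[\ln(\gamma vb_0)+C_0+\Delta-\frac12D\Delta\right]-\frac{\pi\varepsilon}4 .\tag{11}$$

Finally, the boundary of range A is drawn in $b$, whereas (9) draws it in $\rho$. This is immaterial for terms falling as $\rho^{-2}$ or faster. It matters for the first-order work $\mathbf q\cdot\mathbf p$, where

$$\mathbf q=2\eta\,(\mathbf b-\mathbf s)/\rho^2$$

is the transverse impulse. Because $\int_{b<b_0}\mathbf q\,d^2b=-2\pi\eta\,\mathbf s$, this work adds the nonlinear term $-\pi\eta M$ to $\kappa$. Here $M$ is the part of $\langle\sum(\mathbf s\cdot\mathbf p+\mathbf p\cdot\mathbf s)\rangle$ at $t\to-0$ that is of second order in the uniform force $F_z=-\eta/(\gamma^2vt^2)$.

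**Range B after the passage.** The receding ion does work on the excited atom. Put $Q=\sum(z^2-s^2/2+\mathbf b\cdot\mathbf s)$. Integrating the power of the force (4) by parts gives

$$W(b)=\frac{\eta}{\gamma^2v^2}\,{\rm Pf}\!\int_0^\infty\left\{\frac{2v\,\langle\sum z\rangle_t}{t^3}+\frac{3\langle Q\rangle_t}{t^4}\right\}dt .\tag{12}$$

The finite boundary terms, including those from the difference between $t$ and $t-z/v$, contain the second time derivative of $\langle z\rangle$ and the third derivatives of $\langle Q\rangle$ and $\langle z^2\rangle$ at $t=0$. By the equations of motion these are at most linear in $\eta$, so they belong to $L_{\rm Born}$. For the same reason we keep in the braces only terms of second and higher order in $\eta$.

To find the averages, use the gauge in which the field enters through $\mathbf p\to\mathbf p+\int_{-\infty}^t\mathbf F\,dt'$. In lowest order the atom evolves with $H$ at $t<0$ and with $H_q=\sum(\mathbf p+\mathbf q)^2/2+U$ at $t>0$. This suffices for $\langle Q\rangle_t$.

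The mean $\langle\sum z\rangle_t$ vanishes in this order by reflection symmetry. In order $1/v$ it is produced by the only two perturbations odd under reflection, namely the longitudinal impulse and the delay $z/v$ of the transverse impulse:

$$H_1(t)=-\sum\left[\frac{\eta\,p_z}{\gamma\sqrt{\rho^2+\gamma^2v^2t^2}}+\delta(t)\,\frac zv\,\frac{(\mathbf p+\mathbf q)^2-\mathbf p^2}{2}\right],$$

$$\Big\langle\sum z\Big\rangle_t=-i\int_{-\infty}^t\langle0|\Big[\sum z(t),H_1(t')\Big]|0\rangle\,dt' .\tag{13}$$

The operators in (13) evolve with $H$ and $H_q$ as just described. The singularity of $\mathbf q$ at $\rho=0$ is to be smoothed, and the smoothing removed after the finite part is taken.

This last limit exists. For free flight, $z$ is linear and $Q$ is quadratic in $t$, and the finite part (12) vanishes. An electron ejected with $q\gg1$ therefore contributes only through the velocity change, of order $1/q$, that it suffers during the time $1/q$ in which it leaves the atom. This makes the integral in (12) of order $q$, which is integrable with the Rutherford weight $dq/q^3$. The same estimate shows that collisions with $q\sim v$, for which (13) fails, contribute only in order $v^{-3}$.

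**Range C.** At $b\sim v$ the force is of order $\eta/v$, and each further multipole costs a factor $1/v$. The relevant couplings, with fields taken at the nucleus, are

$$V_1=-\mathbf F\cdot\sum\mathbf r,\qquad V_2=-\frac12\sum r_ir_k\,\partial_iF_k-\frac1{2c}(\boldsymbol\beta\times\mathbf F)\cdot\sum\mathbf r\times\mathbf p .\tag{14}$$

The area is of order $v^2$, so the energy transfer is needed to order $v^{-4}$. The term $V_1^3$ vanishes by parity. Two nonlinear terms of ordinary perturbation theory remain: $E_3(b)$, of type $V_1^2V_2$, and $E_4(b)$, of type $V_1^4$.

**The total stopping.** Adding the three ranges, we obtain

$$\boxed{\begin{aligned}L={}&L_{\rm Born}+\Delta+\frac{\langle p^2\rangle}{6\gamma^4v^2}\left[D^2-3D-(\gamma^2-1)(3\gamma^2+2)\right]\Delta\\&+\frac{\pi Z\Omega}{\gamma^4v^3}\left[\ln(\gamma v)+\Delta-\frac12D\Delta\right]+R+o(v^{-2}),\end{aligned}}\tag{15}$$

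where, with powers of $b_0$ dropped,

$$R=\frac{\pi\varepsilon}{\gamma^2}(\ln b_0+C_0)-\frac{\pi\varepsilon}4+\frac1{4\pi\eta^2N}\left[\int_{b<b_0}\!W\,d^2b+\int_{b>b_0}\!(E_3+E_4)\,d^2b-\pi\eta M\right].\tag{16}$$

For hydrogen, $\langle p^2\rangle=1$ and $\Omega=2/3$.

The term $R$ involves only nonrelativistic atomic states, and its dependence on velocity is simple. By (13), $(\gamma v)^2W$ is linear in $\ln(\gamma v)$. By (2) and (14), $(\gamma v)^4(E_3+E_4)$ depends on $b$ only through $b/(\gamma v)$, and it must match ranges A and B at small $b$. Hence $(\gamma v)^2R$ is a polynomial of at most second degree in $\ln(\gamma v)$. Its coefficients are polynomials in $\beta^2$ and otherwise depend only on $\eta$ and on the atom.

The first two terms of (15) are the formula of Lindhard and Sørensen, supplemented by the Born shell correction. Its error is thus $O(v^{-2}\ln^2v)$. The formula of Matveev and Tolmanov (1995) consists of Bethe's value of $L_{\rm Born}$ and the approximation $\Delta\approx\beta^2/2-\ln[e^{C_0}\eta\,a(Z,v)]$, with their fitted function $a$.

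## 3. Energy losses on harmonically bound electrons

We now evaluate $R$ for the model on which the Barkas corrections in use are based. Let $N=1$ and let $U(r)=\omega^2r^2/2$ for $r<r_0$. Beyond $r_0$ the potential levels off, so that a fast electron can escape. We assume $\omega r_0^2\gg\ln v$ and $\omega r_0\ll v$, and omit corrections to $R$ that vanish in these limits.

Then $\Omega=\omega$ and $\langle p^2\rangle=3\omega/2$. Also $M=E_4=0$, because an oscillator responds linearly to a uniform force.

**Range B.** For harmonic motion, the terms of second order in $\eta$ are

$$v\langle z\rangle_t=\frac{\langle q^2\rangle}{2}\,\frac{\sin\omega t}{\omega},\qquad \langle Q\rangle_t=-\frac{\langle q^2\rangle}2\,\frac{\sin^2\omega t}{\omega^2},$$

and there are no higher ones. Formulas (12) and (3) give $W=\pi\varepsilon\langle q^2\rangle/4$.

Anharmonicity is felt only for $q\gtrsim\omega r_0$. The amplitude is then large compared with the ground-state width and with the distance $2\eta/q$ from the ion's path. The electron follows the classical radial trajectory $r_q(t)$ with $r_q(0)=0$ and $\dot r_q(0)=q$, so that $s=r_q$ and $z=qr_q/(2v)$. Thus $W=\pi\varepsilon q^2h(q)/4$, where

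$$h(q)=\frac4{\pi\omega q^2}\int_0^\infty\left(\frac{qr_q}{t^3}-\frac{3r_q^2}{2t^4}+\frac{q^2}{2t^2}\right)dt .$$

We have $h=1$ for $q<\omega r_0$ and $h=O(1/q)$ at large $q$. The potential therefore defines a momentum $q_*$ by

$$\ln q_*=\ln q_1+\int_{q_1}^\infty h(q)\,\frac{dq}q,\qquad q_1<\omega r_0 ,\tag{17}$$

and $q_*$ does not depend on $q_1$.

The distribution of impulses with $q\ll v$ depends on $Z$ and $v$ only through $\eta$, so it can be read from the nonrelativistic limit of (7). Subtracting the Rutherford part $\ln(2v/q_1)$ shows that impulses below $q_1$ carry the stopping number $\ln(q_1b_0/2)+C_0-\Psi$. Larger impulses have the weight $dq/q$. Hence

$$L_B=\frac{\pi\varepsilon}2\left[\ln\frac{q_*b_0}2+C_0-\Psi(\eta)\right].\tag{18}$$

**Range C.** With the couplings (14) the Hamiltonian is quadratic, so $E_3$ has its classical value (compare Hill and Merzbacher 1974). Put

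$$\xi=\frac{\omega b}{\gamma v},\qquad x=\omega t,\qquad \varphi=(\xi^2+x^2)^{-1/2},\qquad G=\int_{-\infty}^x\sin(x-x')\,\varphi(\xi,x')\,dx' .$$

Subscripts $\xi$ and $x$ denote derivatives, and $\nabla=(\partial_\xi,\partial_x)$. The first-order displacements along $\mathbf b$ and $\mathbf v$ are $-ZG_\xi/(\gamma v^2)$ and $-ZG_x/(\gamma^2v^2)$. They shift the arguments of $\varphi$ by $\varepsilon\nabla G$.

In units of $Z\omega^2/(\gamma v^2)$ and $Z\omega^2/(\gamma^2v^2)$, the second-order forces in these two directions are

$$-\varepsilon\left(\nabla\varphi_\xi\cdot\nabla G+\beta^2\varphi_\xi G_{xx}\right),\qquad -\varepsilon\left(\nabla\varphi_x\cdot\nabla G-\beta^2\gamma^2\varphi_\xi G_{\xi x}\right).$$

The terms with $\beta^2$ are magnetic. The energy $E_3$ is the work of these forces on the free oscillation left in first order. Since $G_x\to\chi=2K_0(\xi)\cos x$ as $x\to\infty$, where $K_0$ is the Macdonald function,

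$$E_3=\varepsilon\left(\frac{Z\omega}{\gamma v^2}\right)^2\!\int\! dx\left[\chi_\xi\nabla\varphi_\xi\!\cdot\!\nabla G+\frac{\chi_x}{\gamma^2}\nabla\varphi_x\!\cdot\!\nabla G+\beta^2\varphi_\xi(\chi_\xi G_{xx}-\chi_xG_{\xi x})\right].\tag{19}$$

With $\gamma^{-2}=1-\beta^2$, the coefficient of $\beta^2$ in the bracket is $G_{xx}\nabla\varphi\cdot\nabla\chi-\chi_x\partial_x(\nabla\varphi\cdot\nabla G)$. Integrate its second term by parts and use $\chi_{xx}=-\chi$ and $G_{xx}=\varphi-G$. It becomes $\varphi\nabla\varphi\cdot\nabla\chi-\nabla\varphi\cdot\nabla(G\chi)$.

Regard $\xi$ and $x$ as cylindrical coordinates. For $\xi>0$ the functions $\varphi$, $G$ and $\chi$ all satisfy the three-dimensional Laplace equation. The integrand is therefore the divergence of

$$\mathbf J=\tfrac12\left[(\nabla\varphi\!\cdot\!\nabla G)\nabla\chi+(\nabla\chi\!\cdot\!\nabla\varphi)\nabla G-(\nabla\chi\!\cdot\!\nabla G)\nabla\varphi\right]+\beta^2\left[\tfrac12\varphi^2\nabla\chi-G\chi\nabla\varphi\right].$$

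The integral over $b>b_0$ reduces to the flux of $\mathbf J$ through the cylinder $\xi=\omega b_0/(\gamma v)\ll1$:

$$\begin{aligned}L_C=-\frac{\varepsilon\xi}4\int_{-\infty}^\infty dx\,\big[&\chi_\xi\varphi_\xi G_\xi+\chi_\xi\varphi_xG_x+\chi_x\varphi_xG_\xi-\chi_x\varphi_\xi G_x\\&+\beta^2(\varphi^2\chi_\xi-2G\chi\varphi_\xi)\big].\end{aligned}\tag{20}$$

Only the part of $G$ even in $x$ contributes. From $\varphi=\int_0^\infty J_0(k\xi)e^{-k|x|}dk$, this part is

$$K_0(\xi)\sin|x|+\int_0^\infty\frac{J_0(k\xi)\,e^{-k|x|}}{1+k^2}\,dk .$$

Let $\ell=\ln(2/\xi)-C_0$, so that $\chi\simeq2\ell\cos x$ and $\xi\chi_\xi\simeq-2\cos x$. The even part of $G$ has the expansions

$$\begin{aligned}&\frac\pi2+x\,{\rm arsinh}\frac x\xi-\sqrt{\xi^2+x^2}+\frac\pi8(\xi^2-2x^2),&&|x|\ll1,\\&\ell\sin|x|+g(|x|),\qquad g(x)=\int_0^\infty\frac{e^{-kx}\,dk}{1+k^2},&&|x|\gg\xi .\end{aligned}\tag{21}$$

Split (20) at $|x|=X$, with $\xi\ll X\ll1$. All the resulting integrals are elementary or follow from (3), except one. For that one, the substitution $k=\cot\theta$ and an integration by parts give

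$$\int_0^\infty x^{\mu-2}g'(x)\cos x\,dx=\Gamma(\mu-1)\left[\frac{\sin(\pi\mu/2)}{1-\mu}+\int_0^{\pi/2}\sin^{\mu-1}\!\theta\,\sin\big((1-\mu)\theta\big)\,d\theta\right].$$

Continued to $\mu\to0$, the bracket equals $\pi/2+\mu(\pi/2-\pi\ln2)+O(\mu^2)$. Therefore

$${\rm Pf}\!\int_X^\infty\frac{g'(x)\cos x}{x^2}\,dx=\frac\pi2(\ln X+C_0)+\pi\ln2-\pi .\tag{22}$$

In the first two lines below, the two brackets come from $|x|<X$ and $|x|>X$, and powers of $X$ are omitted:

$$\begin{aligned}\xi\!\int\!\chi_\xi\varphi_\xi G_\xi\,dx&=\Big[-\frac{2\pi}\xi+\pi\Big]+\big[2\pi\big],\\ \xi\!\int\!\chi_\xi\varphi_xG_x\,dx&=\Big[\frac{2\pi}\xi-2\pi\Big(\ln\frac{2X}\xi-1\Big)\Big]+\big[2\pi(\ln X+C_0-\ell)+4\pi\ln2-4\pi\big],\\ \xi\!\int\!\chi_x\varphi_xG_\xi\,dx&=-2\pi\ell,\qquad\qquad \xi\!\int\!\chi_x\varphi_\xi G_x\,dx\to0,\\ \xi\!\int\!\varphi^2\chi_\xi\,dx&=-\frac{2\pi}\xi+2\pi,\qquad \xi\!\int\!G\chi\varphi_\xi\,dx=-2\pi\ell .\end{aligned}\tag{23}$$

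Substitution in (20) gives

$$L_C=\pi\varepsilon\left[\Big(\frac32-\beta^2\Big)\ell-\ln2-\frac14-\frac{\beta^2}2+\frac{\beta^2}{2\xi}\right].\tag{24}$$

This calculation is independent of those for ranges A and B, and it provides three checks.

1. At $\beta=0$, formula (24) reads $L_C/\varepsilon=(3\pi/2)\ln(1/\xi)-2.417$. This is the known small-$\xi$ form of the distant-collision integral (Ashley et al 1972, Jackson and McCarthy 1972).

2. The terms with $\ln b_0$ in (11), (18) and (24) cancel at every velocity, because
$$\frac1{\gamma^2}+\frac12=\frac32-\beta^2 .\tag{25}$$

3. The last term of (24) equals $\pi\beta^2\eta/(2\gamma vb_0)$. This is exactly the tail $k>\gamma vb_0$ of the series (8). It has already been counted in $\Delta$ and is dropped.

Without the magnetic terms of (19), the coefficient of $\ell$ in the bracket of (24) would be $3/2$ at all $\beta$, as it is in the relativistic formula of Jackson and McCarthy. The cancellation (25) would then fail. At $\beta=0.84$, the velocity of the xenon ions considered by Matveev and Tolmanov, the magnetic force lowers this coefficient by 47%.

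**The total stopping.** The sum of (10), (11), (18) and (24) gives

$$\boxed{\begin{aligned}L={}&L_{\rm Born}+\Delta+\frac{\omega}{4\gamma^4v^2}\left[D^2-3D-(\gamma^2-1)(3\gamma^2+2)\right]\Delta\\&+\frac{\pi Z\omega}{\gamma^2v^3}\left\{\frac1{\gamma^2}\left[\ln\frac{2\gamma^2v^2}\omega+\Delta-\frac12D\Delta\right]+\frac12\left[\ln\frac{\gamma vq_*}{4\omega}-\Psi(\eta)-1-\beta^2\right]\right\}.\end{aligned}}\tag{26}$$

The momentum $q_*$ is fixed by the potential through (17), so nothing in (26) is fitted.

**The unbounded oscillator.** For $v\ll c$ we can also treat a potential that is harmonic everywhere. Only $q_*$ changes. The Rutherford law now holds up to $q=2v$, and the struck electron moves as $\mathbf r=\mathbf q\sin(\omega t)/\omega$, with $\mathbf q\cdot\mathbf v=q^2/2$.

Its amplitude can be comparable with its distance from the ion, so we use the unexpanded Coulomb force along this trajectory. With $y=q^2/(4v^2)$ and $\sigma=(\sin x)/x$,

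$$h=\frac1{\pi y}\int_0^\infty\frac{dx}{x^2}\left\{\frac{1-2y\sigma}{[1-4y\sigma(1-\sigma)]^{3/2}}-1+2y\right\}.\tag{27}$$

The singularity at $y=1$, $\sigma=1/2$ corresponds to a second encounter and is integrable.

Insert (27) in (17), with upper limit $2v$, and integrate first over $y$ from $y_1=q_1^2/(4v^2)$ to 1. This integral is elementary. The coefficient of $-\ln y_1$ is $(2\pi)^{-1}\int_0^\infty(2+4\sigma-6\sigma^2)x^{-2}dx=1/2$ by (3), so $q_1$ cancels. What remains is

$$\ln\frac{q_*}{2v}=\frac1{2\pi}\int_0^\infty\frac{dx}{x^2}\left[10\sigma^2+(2-12\sigma)\,\Theta\big(\sigma-\tfrac12\big)-(8\sigma-12\sigma^2)\ln\max(\sigma,1-\sigma)\right],\tag{28}$$

where $\Theta$ is the step function. We have $\sigma=1/2$ at $x=1.895$. A quadrature by hand gives about $-2.445$, $0.295$ and $0.083$ for the integral over $(0,1.895)$, $(1.895,\pi)$ and $(\pi,\infty)$. Hence $\ln(q_*/2v)\approx-0.329$.

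For this model $L_{\rm Born}=\ln(2v^2/\omega)-3\omega/(2v^2)$ (Sigmund and Haagerup 1986), and $D=-\eta\,d/d\eta$. Formula (26) becomes

$$\boxed{L=\ln\frac{2v^2}\omega-\Psi-\frac{\omega}{4v^2}\left(6+4\eta\Psi'+\eta^2\Psi''\right)+\frac{3\pi Z\omega}{2v^3}\left[\ln\frac{2v^2}\omega-\Psi-\frac{\eta\Psi'}3-c_1\right],}\tag{29}$$

where $c_1=[1+2\ln2-\ln(q_*/2v)]/3\approx0.905$.

As $\eta\to0$, the last term of (29) gives Lindhard's coefficient $3\pi/2$ and fixes the constant under the logarithm. For $|\eta|\gg1$ and $\zeta=v^3/(|Z|\omega)\gg1$, formula (29) gives the result of Bohr (1913) with its first correction:

$$L=\ln(1.123\,\zeta)\pm\frac{3\pi}{2\zeta}\ln(0.325\,\zeta),$$

where the sign is that of $Z$.

## 4. Conclusion

Formula (15) carries the stopping of a relativistic highly charged ion to the first order beyond the theory of Lindhard and Sørensen. For harmonic binding, (26) and (29) give this order explicitly. They replace the empirical cutoff of the Barkas correction by a calculated constant, include the magnetic force, and sum the interference of the Barkas and shell corrections with the Bloch–Mott correction.

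The derivation is an asymptotic one, and we have estimated the order of the remainder without proving a bound on it. For real atoms, $R$ is determined by (12)–(14) and (16) but has not been evaluated here. It contains anharmonic terms, so averaging (26) over oscillator strengths would be a model and is not a consequence of (15).

The ion has been treated as bare and infinitely heavy. Radiative corrections are omitted, and for the lightest targets at $\beta\sim1$ they may be comparable with the new terms. In a rarefied medium the loss per unit path is $\kappa$ times the density of atoms. The effect of a dense medium on the new terms has not been considered.
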